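# Time-Uniform Error Analysis of Triangular Optimal Transport Maps for Filtering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the error of the optimal transport filter (OTF) under the true law of the observations, uniformly in time. The earlier bound of Al-Jarrah, Hosseini, Jin, Martino and Taghvaei assumes uniform filter stability, and it grows exponentially unless the dynamics are minorized or a smallness condition holds. We show that the error is at most a constant multiple of the one-step error, for any observation kernel, when the signal has a positive transition density and both the signal and the algorithm satisfy drift conditions. Periodic restarts remove the condition on the algorithm. On the other hand, we disprove the conjecture that the smallness condition can simply be deleted from the earlier theorem. We also obtain the fast rate for conditional Brenier maps from a single Poincaré inequality, for every entropy exponent, with a lower bound that matches up to logarithms. A particle variant of the filter needs no Poincaré inequality.

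**Key words.** Nonlinear filtering, optimal transport, data assimilation, simulation based inference.

**MSC codes.** 60G35, 49Q22, 62G05, 62F15.

## 1. Introduction

This paper studies how the training errors of an optimal transport (OT) filtering algorithm accumulate over time. Consider a hidden signal in $\mathcal U\subseteq\mathbb R^n$ and observations in a standard Borel space $\mathcal Y$:
$$U_0\sim\pi^0,\qquad U_t\sim a(\cdot\mid U_{t-1}),\qquad Y_t\sim h(\cdot\mid U_t).$$
The posterior $\pi^t$ is the law of $U_t$ given $\mathscr Y_t=(Y_1,\dots,Y_t)$. For a probability measure $\pi$, define the forecast and the joint forecast by
$$\mathcal A\pi=\int a(\cdot\mid u)\,\pi(du),\qquad \nu[\pi](dy,du)=h(dy\mid u)\,\mathcal A\pi(du).$$
Let $\mathcal T_y[\pi]$ be a fixed measurable version of $\nu[\pi](\cdot\mid y)$. Then $\pi^t=\mathcal T_{Y_t}[\pi^{t-1}]$.

The OTF of [2], in the idealized form analyzed in [1], replaces conditioning by a learned map. At time $t$ it draws $N$ fresh samples from $\nu[\hat\pi^{t-1}]$, fits a conditional Brenier potential $\hat\phi_t$, and sets
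$$\hat\pi^t=\nabla_u\hat\phi_t(Y_t,\cdot)\#\mathcal A\hat\pi^{t-1},\qquad \hat\pi^0=\pi^0 .$$
The map is trained on observations predicted by the algorithm, but it is evaluated at an observation produced by the true system. This mismatch is the central difficulty of the analysis.

The main filtering result of [1, Thm. 3.7] assumes that the exact filter contracts a divergence $D$ at a geometric rate $1-\lambda$, uniformly over observations and initial laws. Let $e_t$ bound the root mean square error of the fitted maps. The conclusion is $\mathbb E D(\hat\pi^t,\pi^t)\lesssim e_t$ if the density of $a$ is bounded above and below, which forces $\mathcal U$ to have finite volume. Otherwise, for maps that are $L_{\mathcal Y}$-Lipschitz in $y$ and under a coupling condition on the observations, it is
$$\mathbb E D(\hat\pi^t,\pi^t)\lesssim\max(1,\varrho^t)\,e_t,\qquad \varrho=1-\lambda+2L_{\mathcal Y}C_D'C_DC_{\rm stab}. \tag{1.1}$$
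Here $C_D'$, $C_D$ and $C_{\rm stab}$ are the constants of the coupling, the divergence and the stability assumption. The authors conjecture that the resulting restriction $\varrho\le1$ comes only from their proof [1, Rem. 3.8].

### 1.1. Summary of contributions

(i) ***Error analysis for conditional Brenier maps.*** For a class of potentials with entropy exponent $\gamma\ge0$, the estimator of [1] has squared error
$$\lesssim \text{bias}^2+N^{-2/(2+\gamma)}\vee N^{-1/\gamma}$$
up to logarithms (Theorem 2.3), and this rate is optimal (Theorem 2.4). We keep one of the three Poincaré inequalities used in [1]. We drop regularity in $y$, convexity of the class, and the restriction $\gamma<1$.

(ii) ***Error analysis for the OTF algorithm.*** Let $\varepsilon$ be the one-step error. For every model, the exponential growth in (1.1) can be replaced by polynomial growth (Theorem 3.2). Our main result, Theorem 3.6, is
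$$\sup_{t\ge1}\mathbb E\,W_1(\hat\pi^t,\pi^t)\le C\varepsilon .$$
It requires a positive transition density and drift conditions. It assumes no filter stability, global minorization, Lipschitz continuity in $y$, or observation density. With restarts, no drift condition on the algorithm is needed for bounded divergences. Theorem 3.7 shows that the conjecture is false under the hypotheses of [1] alone.

(iii) ***A particle algorithm without Poincaré inequalities.*** If the map is selected by pairwise tests, an interacting particle filter attains the time-uniform rate $\text{bias}+N^{-1/(2+\gamma)}$, up to logarithms, in smoothed total variation (Theorem 3.10). This holds for every $\gamma\ge0$ and every smooth dissipative drift with Gaussian noise.

### 1.2. Literature survey

The statistical analysis of the semidual problem begins with Hütter and Rigollet [10]. Divol, Niles-Weed and Pooladian [8] obtain the exponents in (i) for unconditional maps, with nonconvex classes and a Poincaré inequality for the source. The conditional extension in [1] adds Poincaré inequalities for the target conditionals and for the law of $y$, and asks whether such conditions are necessary. Recent static results on conditional sampling treat maximum mean discrepancy objectives [14] and minimax rates in Wasserstein loss [15].

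The classical route to time-uniform bounds combines local errors with uniform filter stability [7]. It is followed in [1] and, for flow-based filters, in [13]. Van Handel [17] proves time-averaged consistency of particle filters under weak assumptions, without a rate. Del Moral and Gerber [6] obtain bounds of order $\Delta\log(1+1/\Delta)$, also for unstable signals, under conditions on the likelihood. Their $\Delta$ is the largest local error along the realized observations, which training does not control. Jorgensen, Baptista, Hoffmann and Marzouk [11] prove finite-horizon convergence of transport ensemble filters to their mean-field limits.

We use three ideas from elsewhere. Our auxiliary forgetting lemma adapts the two-path argument of [12, 9]. The tests in (iii) are those of Baraud and Birgé [3]. The Poincaré bound for Gaussian mixtures is due to [4].

### 1.3. Notation

We write $\langle u\rangle=1+|u|$ and $\mu(f)=\int f\,d\mu$. The marginal of $\nu$ on $\mathcal Y$ is $\nu_{\mathcal Y}$. The Hellinger distance is defined by $H(\mu,\mu')^2=\int(\sqrt{d\mu}-\sqrt{d\mu'})^2$. A measure $\mu$ has Poincaré constant $C_{\rm PI}$ if $\operatorname{Var}_\mu f\le C_{\rm PI}\,\mu(|\nabla f|^2)$ for all $f$. Constants $C,c>0$ may change from line to line and never depend on $N$ or $t$. Empirical minimizers are assumed to exist and to be chosen measurably.

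### 1.4. Outline of the article

Section 2 contains contribution (i), Section 3 contains (ii) and (iii), and Section 4 discusses limitations. Each result is followed by an overview of its proof. The full proofs are in the Supplementary Materials (SM).

## 2. Error analysis for conditional OT

### 2.1. Problem setup

Let $\nu$ be a probability measure on $\mathcal Y\times\mathbb R^n$. Let $\eta_{\mathcal U}$ be an absolutely continuous probability measure on $\mathbb R^n$, and put $\eta=\nu_{\mathcal Y}\otimes\eta_{\mathcal U}$. The conditional Brenier map $T^\dagger$ is the measurable map for which $T^\dagger(y,\cdot)$ is the gradient of a convex function and pushes $\eta_{\mathcal U}$ to $\nu(\cdot\mid y)$ [5].

Given independent samples $(y_i,u_i)\sim\nu$ and $v_i\sim\eta_{\mathcal U}$, the semidual estimator is
$$\hat\phi\in\operatorname*{arg\,min}_{\phi\in\mathcal F}\hat{\mathcal S}(\phi),\qquad \hat{\mathcal S}(\phi)=\frac1N\sum_{i=1}^N\big[\phi(y_i,v_i)+\phi^*(y_i,u_i)\big]. \tag{2.1}$$
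Here $\phi^*(y,\cdot)$ is the convex conjugate on $\mathbb R^n$. We set $\text{bias}=\inf_{\phi\in\mathcal F}\|\nabla_u\phi-T^\dagger\|_{L^2_\eta}$.

### 2.2. Statement of main results and overview of proofs

**Assumption 2.1.** There are a measurable $\Lambda:\mathcal Y\to[1,\infty)$ and constants $0<\alpha\le\beta$, $q,\gamma\ge0$ and $C_{\mathcal F}\ge1$ such that:

1. For all $\phi\in\mathcal F$ and $y$, the function $\phi(y,\cdot)$ is $\alpha$-strongly convex and $\beta$-smooth, and $|\nabla_u\phi(y,0)|\le\Lambda(y)$.
2. In the norm $\|f\|_w=\sup_{y,u}|f(y,u)|/(\Lambda(y)\langle u\rangle^q)$, the class has diameter at most $1$, and its covering numbers satisfy
$$\log\mathcal N(\delta,\mathcal F,\|\cdot\|_w)\le C_{\mathcal F}\,\delta^{-\gamma}\log(1+1/\delta),\qquad 0<\delta\le1 .$$

**Assumption 2.2.** The measure $\eta_{\mathcal U}$ has Poincaré constant $C_{\rm PI}$. For some $\kappa>0$ and $K<\infty$,
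$$\nu(\exp\Lambda^\kappa)+\nu(\exp|u|^\kappa)+\eta_{\mathcal U}(\exp|v|^\kappa)\le K .$$

The fast-rate hypotheses of [1] imply both assumptions, with $\Lambda$ a polynomial in $\langle y\rangle$, because a Poincaré inequality gives subexponential tails. From now on $N\ge3$ and
$$x_N:=\frac{C_{\mathcal F}\log N}{N}\le1 .$$

**Theorem 2.3.** *Under Assumptions 2.1 and 2.2,*
$$\mathbb E\|\nabla_u\hat\phi-T^\dagger\|^2_{L^2_\eta}\le\frac{7\beta}{\alpha}\,\mathrm{bias}^2+C\rho_N,$$
*where*
$$\rho_N=(1+C_{\rm PI})\,x_N^{2/(2+\gamma)}+(\log N)^c\,x_N^{1/(1\vee\gamma)} .$$
*The constants $C,c$ depend only on $\alpha,\beta,q,\gamma,\kappa,K$. If $\gamma<1$ and $\Lambda,|u|,|v|$ are bounded, one may take $c=0$, with $C$ depending also on the bounds.*

For a fixed class with $0<\gamma<1$, and for bounded data with $\gamma=0$, this is exactly the rate in [1, Thm. 2.10]. For unbounded data with $\gamma=0$, our power of the logarithm is larger.

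To prove the theorem, we write $u_i=T^\dagger(y_i,v_i')$ and split the loss into a nonnegative Fenchel gap and a term that is antisymmetric in $(v_i,v_i')$. The variance of the truncated gap is bounded by its mean. The antisymmetric term is centered for each $y$, so only the Poincaré inequality for $\eta_{\mathcal U}$ is needed. See SM A.1.

**Theorem 2.4.** *Let $\gamma>0$ and $n=1$. For every $N$ there are a convex class $\mathcal F$ and a family of targets $\nu$ with zero bias, satisfying Assumptions 2.1 and 2.2 with absolute constants, such that every estimator $\hat T$ obeys*
$$\sup_\nu\mathbb E\|\hat T-T^\dagger\|^2_{L^2_\eta}\ge c_\gamma\big(N^{-2/(2+\gamma)}\vee N^{-1/\gamma}\big).$$

The proof, in SM A.2, places independent perturbations on many fibers and applies Assouad's lemma.

**Remark 2.5.** The remaining Poincaré inequality cannot be deleted. Let $\eta_{\mathcal U}=\nu(\cdot\mid y)$ be uniform on $[0,1]\cup[3,4]$. Let $\Psi$ be a small, nonconstant smooth step with derivative supported in $(3/2,5/2)$. Take $\mathcal F=\{u^2/2,\ u^2/2+f\}$, where $f(u)=\delta u+\Psi(u)$ and $\delta=N^{-1/4}\le1/2$. The two empirical objectives differ by
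$$\frac{\delta^2}2+\frac1N\sum_i\big(f(v_i)-f(u_i)\big).$$
By the central limit theorem, this is negative with probability bounded away from zero. The mean squared error is therefore of order $N^{-1/2}$, although $\gamma=0$.

## 3. Error analysis for OTF

### 3.1. Problem setup

We consider any algorithm of the form
$$\hat\pi^t=\hat{\mathcal T}^{\omega_t}_{Y_t}[\hat\pi^{t-1}],\qquad\hat\pi^0=\pi^0,$$
whose outputs are probability measures on $\mathcal U$. The training variables $\omega_t$ are i.i.d. and independent of $(U,Y)$. Unless indicated otherwise, expectations are over the training and the true model.

The divergence $D$ is either $W_1$ or *bounded*. The latter means that $D(\mu,\mu')=\sup_{f\in\mathcal C}(\mu-\mu')(f)$ for a countable symmetric family $\mathcal C$ of functions bounded by $1$. Total variation and the bounded-Lipschitz distance are examples.

The one-step error $\mathsf e(\pi)$ is defined by
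$$\mathsf e(\pi)^2=\mathbb E^\omega\!\int\Big[H\big(\mathcal A\hat{\mathcal T}^\omega_y[\pi],\mathcal A\mathcal T_y[\pi]\big)\vee D\big(\hat{\mathcal T}^\omega_y[\pi],\mathcal T_y[\pi]\big)\Big]^2\nu_{\mathcal Y}[\pi](dy),$$
and we set $\varepsilon_t^2=\max_{1\le s\le t}\mathbb E\,\mathsf e(\hat\pi^{s-1})^2$. Note that $y$ is integrated against the algorithm's own prediction. The next assumption connects $\mathsf e$ to Section 2.

**Assumption 3.1.** For all $u,u'\in\mathcal U$, $\;H(a(\cdot\mid u),a(\cdot\mid u'))\le L_a|u-u'|$.

It holds for Lipschitz dynamics with nondegenerate additive Gaussian noise. Let $\hat\phi[\pi]$, $T^\dagger[\pi]$, $\eta[\pi]$ and $\text{bias}(\pi)$ denote the objects of Section 2 for the target $\nu[\pi]$ and the reference $\mathcal A\pi$. If Assumption 3.1 holds and $D\le W_1$, joint convexity of $H^2$ shows that the OTF satisfies
$$\mathsf e(\pi)^2\le(1\vee L_a)^2\;\mathbb E^\omega\big\|\nabla_u\hat\phi[\pi]-T^\dagger[\pi]\big\|^2_{L^2_{\eta[\pi]}}. \tag{3.1}$$
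Thus $\varepsilon_t\le(1\vee L_a)e_t$, with $e_t$ as in (1.1).

### 3.2. Statement of main results and overview of proofs

#### 3.2.1. Finite horizons

We measure forgetting only on average and only for the true model:
$$\zeta_{s,t}=\mathbb E\,D\big(\mathbb P(U_t\in\cdot\mid\mathscr Y_t,U_s),\,\pi^t\big).$$

**Theorem 3.2.** *For every model, every algorithm and every bounded $D$,*
$$\mathbb E D(\hat\pi^t,\pi^t)\le C\Big[\Big(1+\sum_{s=2}^t\zeta_{s,t}^{1/2}\Big)\varepsilon_t+(t\varepsilon_t)^2\Big],$$
*where $C$ is universal. For $D=W_1$,*
$$\mathbb E W_1(\hat\pi^t,\pi^t)\le C\Big[\Big(1+\sum_{s=2}^t\zeta_{s,t}^{1/3}\Big)\varepsilon_t+(t\varepsilon_t)^{3/2}\Big],$$
*where $C$ depends only on an upper bound $M$ for $\mathbb E|U_t|^4+\mathbb E\hat\pi^t(|\cdot|^4)$.*

For bounded $D$, the error is therefore $O(t\varepsilon_t)$ without any stability. Under the stability assumption of [1], $\zeta_{s,t}$ decays geometrically in $t-s$, and the error is $O(\varepsilon_t+t^2\varepsilon_t^2)$ for every value of $\varrho$.

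The quadratic term is sharp in this generality. Take a static signal on $\{0,1\}$ started at $0$, with uninformative observations, and let the algorithm increase $\arcsin\sqrt{\hat\pi(\{1\})}$ by $\varepsilon$ at each step. In total variation, $\zeta_{s,t}=0$ and $\mathsf e\le2\varepsilon$, while the error is $2\sin^2(t\varepsilon)$ for $t\varepsilon\le\pi/2$.

The proof (SM B.1) interpolates between laws of the whole experiment. In the $s$-th experiment, the algorithm generates its own observations before time $s$, and the true dynamics take over from its forecast. Consecutive experiments differ in Hellinger distance by a one-step error under the training law, so the mismatch disappears. Each difference is multiplied by the influence of $U_s$ on the final error. That influence is bounded by $\zeta_{s,t}$ plus the final error itself, and the resulting inequality closes.

#### 3.2.2. Bounds that are uniform in time

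**Assumption 3.3 (Signal).** There are a finite measurable function $V\ge\langle\cdot\rangle^4$ and constants $\rho\in(0,1)$, $b<\infty$ such that:

1. $\pi^0(V)<\infty$ and $\mathcal A\delta_u(V)\le\rho V(u)+b$ for all $u$.
2. The kernel $a$ has a Lebesgue density, which is bounded above and away from zero on $\{V\le R\}^2$ for every $R$.

**Lemma 3.4.** *Under Assumption 3.3, for every observation kernel and all $0\le s\le t$,*
$$\zeta_{s,t}\le C\,\pi^0(V)\exp(-c(t-s)).$$
*The constants do not depend on $h$ or $\pi^0$.*

Let $\mathcal M$ be a set of measures that contains $\pi^0$ and is preserved by every $\hat{\mathcal T}_y^\omega$.

**Assumption 3.5 (Confinement).** There is a function $G\ge0$ such that, for all $\pi\in\mathcal M$, $y$ and $u$,
$$\mathbb E^\omega\hat{\mathcal T}^\omega_y[\pi](V)\le\rho\,\pi(V)+G(y),\qquad \nu_{\mathcal Y}[\delta_u](G)\le bV(u).$$

The constant $b$ may be arbitrarily large. In the minorized setting of [1] on a bounded domain, Assumptions 3.3 and 3.5 hold with $V$ and $G$ constant.

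We also consider the algorithm *restarted with period $\ell$*. At each time $s=0,\ell,2\ell,\dots$, a new copy starts from the unconditioned law $\mathcal A^s\pi^0$ and runs for $2\ell$ steps. The oldest running copy is reported. This doubles the number of maps to be trained.

**Theorem 3.6.** *Suppose Assumption 3.3 holds.*

1. *(Unmodified algorithm) Let $D$ be $W_1$ or bounded. If Assumption 3.5 holds and $\mathsf e(\pi)^2\le\varepsilon^2\pi(V)$ for all $\pi\in\mathcal M$, then*
$$\sup_{t\ge1}\mathbb E D(\hat\pi^t,\pi^t)\le C\varepsilon .$$
2. *(With restarts) Let $D$ be bounded. If every copy satisfies $\varepsilon_{2\ell}\le\varepsilon$, then*
$$\sup_{t\ge1}\mathbb E D(\hat\pi^t,\pi^t)\le C\big(\varepsilon+\ell^2\varepsilon^2+\exp(-c\ell)\big).$$
*This is $O(\varepsilon)$ whenever $c^{-1}\log(1/\varepsilon)\le\ell\le\varepsilon^{-1/2}$.*

*The constants depend only on $a,V,\rho,b$ and $\pi^0(V)$.*

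The order $\varepsilon$ cannot be improved, since it is already attained at the first step. To prove part 1, we find an earlier time at which the signal and the algorithm both lie in a sublevel set of $V$. On that set, the true transition is dominated by a constant multiple of the algorithm's forecast. Theorem 3.2 can then be applied from that time on. See SM B.3.

#### 3.2.3. Limits of the time-uniform bound

**Theorem 3.7.** *There are a scalar model and a class of two potentials with the following properties. They satisfy all hypotheses of (1.1), with $D=W_1$, the slow-rate assumptions of [1], and zero bias. For every $N$, the mean squared error of the fitted map is at most $\frac94\exp(-9N/32)$ at every step, and yet*
$$\liminf_{t\to\infty}\mathbb E\,W_1(\hat\pi^t,\pi^t)\ge\frac92 .$$

Hence the factor $\max(1,\varrho^t)$ in (1.1) cannot be replaced by a constant. In the example (SM B.4), a rare training error moves the algorithm to a region where it never again trains on the observation it receives. Assumptions 3.1, 3.3(1) and 3.5 all hold there, so positivity of the density cannot be dropped from Theorem 3.6(1).

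**Remark 3.8.** Confinement cannot be dropped either. Let $U_t=LU_{t-1}+\xi_t$ with $0<L<1$, $U_0=0$, standard Gaussian noise and uninformative observations. Let $\mathcal F$ consist of one potential, with derivative
$$T(u)=u+(\beta-1)(u-r)_+,\qquad L\beta>1 .$$
With $V=\langle\cdot\rangle^4$, (3.1) gives $\mathsf e(\pi)^2\le Cr^{-2}\pi(V)$.

Now $\hat\pi^t$ is the law of $X_t=T(LX_{t-1}+\xi_t)$. We have $X_t\ge U_t$ and $\mathbb E[X_t\mid X_{t-1}]\ge L\beta X_{t-1}-\beta r$. Since $X_1$ exceeds any level with positive probability, $\mathbb EX_t\to\infty$. Thus $W_1(\hat\pi^t,\pi^t)\to\infty$ for every $r$.

### 3.3. An example application

Let $\mathcal U=\mathbb R^n$, let $\pi^0$ be sub-Gaussian, and consider
$$U_t=\mathsf m(U_{t-1})+\sigma\xi_t,\qquad\xi_t\sim N(0,I_n),\quad\sigma>0 . \tag{3.2}$$
The minorization condition of [1] fails for every such model.

**Corollary 3.9.** *Let $\mathsf m$ be bounded and Lipschitz, and let $\mathcal F$ satisfy Assumption 2.1. Suppose $\sup_u\nu_{\mathcal Y}[\delta_u](\exp\Lambda^\kappa)<\infty$ for some $\kappa\in(0,1]$. Then the unmodified OTF satisfies*
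$$\sup_{t\ge1}\mathbb E\,W_1(\hat\pi^t,\pi^t)\le C\Big[\sup_{\pi\in\mathcal M}\mathrm{bias}(\pi)+x_N^{1/(2+\gamma)}+(\log N)^c\,x_N^{1/(2\vee2\gamma)}\Big].$$

If $\Lambda$ is a polynomial, this covers $Y_t=g(U_t)+\text{noise}$ for any measurable $g$ of polynomial growth and any independent subexponential noise. The posteriors may be multimodal, and the Lipschitz constant of $\mathsf m$ is unrestricted. The proof in SM B.5 verifies the hypotheses of Theorems 2.3 and 3.6(1).

### 3.4. Towards algorithms

Remark 2.5 shows that the semidual criterion can be slow when the prior has separated modes. We now change the criterion, and also replace the idealized measures by $N$ interacting particles.

Let $\mathcal K(u)=N\big((u,\mathsf m(u)),\sigma^2I_{2n}\big)$ and $\mathcal K\mu=\int\mathcal K(u)\,\mu(du)$. For $R\ge1$, let $\Pi$ be a smooth map that is the identity on the ball $B_R$ and takes values in $B_{R+1}$, with first and second derivatives bounded independently of $R$. Let $\mathcal F_\delta\subseteq\mathcal F$ be a smallest $\delta$-net, where $\delta=x_N^{1/(2+\gamma)}$. One step from $\pi$ is as follows.

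1. Draw independent $v_i\sim\mathcal A\pi$ and $(y_i,u_i)\sim\nu[\pi]$, and then $z_i\sim\mathcal K(u_i)$, for $i\le N$.
2. For $\phi\in\mathcal F_\delta$, put $\mu_\phi^y=N^{-1}\sum_j\delta_{\Pi\nabla_u\phi(y,v_j)}$. Let $p_\phi(z\mid y)$ be the density of $\mathcal K\mu_\phi^y$.
3. Return $\hat{\mathcal T}_y[\pi]=\mu^y_{\hat\phi}$, where
$$\hat\phi\in\operatorname*{arg\,min}_{\phi\in\mathcal F_\delta}\ \max_{\phi'\in\mathcal F_\delta}\ \frac1N\sum_i\Psi_{\phi,\phi'}(y_i,z_i),\qquad \Psi_{\phi,\phi'}=\frac{\sqrt{p_{\phi'}}-\sqrt{p_\phi}}{\sqrt{p_{\phi'}}+\sqrt{p_\phi}} .$$

The kernel $h$ is used only through simulation. We measure errors with the bounded divergence
$$D_\sigma(\mu,\mu')=\big\|(\mu-\mu')*N(0,\sigma^2I_n)\big\|_{L^1}.$$

**Theorem 3.10.** *In (3.2), let $\mathsf m\in C^2$ have bounded first and second derivatives, and let $|\mathsf m(u)|\le L|u|+C$ with $L<1$. Suppose Assumption 2.1 holds and $\int\Lambda^2\,dh(\cdot\mid u)$ is bounded by a polynomial in $|u|$. Take $R=A\sqrt{\log N}$ and restart with period $\ell=\lceil A\log N\rceil$, where $A$ is a large constant depending only on the signal. Then*
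$$\sup_{t\ge1}\mathbb E D_\sigma(\hat\pi^t,\pi^t)\le C\big(\varepsilon+\varepsilon^2\log^2N\big),\qquad \varepsilon=\mathsf b+C'(\log N)^c\,x_N^{1/(2+\gamma)} .$$
*Here $\mathsf b^2$ is the supremum of $\mathbb E\,\mathrm{bias}(\pi)^2$ over the inputs $\pi$ of all steps of all copies. The constant $C$ depends only on the signal.*

The key step in SM B.6 is a Gaussian integration by parts. It shows that the smoothed pushforward is Hellinger-Lipschitz in the potential itself, so the entropy of the gradients never enters.

## 4. Conclusion

The error of the OTF remains of the order of its one-step error for all time, provided the algorithm can recover after losing the signal. A positive transition density with confinement guarantees recovery, and so do restarts. Stability of the exact filter does not. For conditional Brenier maps, the Poincaré inequalities for the observation law and the target conditionals are unnecessary.

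Several limitations remain.

- Our filtering hypotheses do not contain those of [1] in every case. The link (3.1) needs noise in the dynamics, and we do not treat $D=W_2$.
- The search over a net in Section 3.4 is not computationally efficient.
- We use fresh training samples at each step. The implementation in [1], which shuffles and reuses a single ensemble, is not covered.

# Supplementary Materials

## A. Proofs for Section 2

### A.1. Proof of Theorem 2.3

Write $x=x_N$ and fix $\psi\in\mathcal F$. We may assume $u_i=T^\dagger(y_i,v_i')$, where the triples $(y_i,v_i,v_i')$ are i.i.d. with law $P=\nu_{\mathcal Y}\otimes\eta_{\mathcal U}\otimes\eta_{\mathcal U}$. Let $P_N$ be their empirical measure. With $u=T^\dagger(y,v')$, define
$$\Delta_\phi=\phi(y,v')+\phi^*(y,u)-v'\cdot u,\qquad \Sigma_\phi=(\phi-\psi)(y,v)-(\phi-\psi)(y,v'),$$
and put $r(\phi)^2=P\Delta_\phi$.

Since $\Delta_\phi=\sup_z\{(z-v')\cdot u-\phi(y,z)+\phi(y,v')\}$, smoothness and strong convexity give the pointwise form of the stability inequality of [10]:
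$$\frac1{2\beta}|\nabla_u\phi(y,v')-u|^2\le\Delta_\phi\le\frac1{2\alpha}|\nabla_u\phi(y,v')-u|^2. \tag{A.1}$$
The inequality $\hat{\mathcal S}(\hat\phi)\le\hat{\mathcal S}(\psi)$ reads
$$P_N\Delta_{\hat\phi}\le P_N\Delta_\psi-P_N\Sigma_{\hat\phi}. \tag{A.2}$$

*Step 1: truncation.* The maximizer defining $\phi^*(y,u)$ has norm at most $(|u|+\Lambda(y))/\alpha$. Also, $|\phi^*-\phi'^*|$ is at most the larger value of $|\phi-\phi'|$ at the two maximizers. Hence the function
$$F=C\big(\Lambda(y)+|v|+|v'|+|T^\dagger(y,v)|+|T^\dagger(y,v')|\big)^{q+2}$$
satisfies, for all $\phi,\phi'\in\mathcal F$,
$$\Delta_\phi\le F,\qquad|\Delta_\phi-\Delta_{\phi'}|+3|\Sigma_\phi-\Sigma_{\phi'}|\le F\,\|\phi-\phi'\|_w. \tag{A.3}$$

By Assumption 2.2, $PF^4\le C$, and $P(F>B)\le N^{-3}$ for $B=C(\log N)^{(q+2)/\kappa}\ge1$. For bounded data we take $B$ constant. Put $\chi=\mathbf 1\{F\le B\}$. Then
$$r(\phi)^2\le P(\chi\Delta_\phi)+C/N .$$
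Moreover $P(\chi\Sigma_\phi)=0$, because $\chi$ is symmetric and $\Sigma_\phi$ is antisymmetric in $(v,v')$.

Let $\Omega_0$ be the event that $\chi=1$ at all sample points. Its complement has probability at most $N^{-2}$. Since $r(\hat\phi)^2\le PF$, the complement contributes at most $CN^{-2}$ to $\mathbb E\,r(\hat\phi)^2$.

*Step 2: a basic inequality.* Take a smallest $1/(2B)$-net of $\mathcal F$. For $\phi'$ in the net, put $m_{\phi'}=\chi(\Delta_{\phi'}-\frac12)_+$. If $\phi'$ is the net point closest to $\phi$, then (A.3) gives
$$\chi(\Delta_\phi-1)_+\le m_{\phi'}\le\Delta_\phi .$$
The functions $m_{\phi'}$ take values in $[0,B]$, so their variances are at most $B\,Pm_{\phi'}$. By Bernstein's inequality and a union bound, the variable $\Xi=\max_{\phi'}(Pm_{\phi'}-2P_Nm_{\phi'})_+$ satisfies $\mathbb E\,\Xi\le CB^{\gamma+2}x$.

Splitting $\Delta_\phi=\Delta_\phi\wedge1+(\Delta_\phi-1)_+$, we obtain
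$$P(\chi\Delta_\phi)\le3P_N\Delta_\phi+\Xi+(P-P_N)\big(\chi(\Delta_\phi\wedge1)\big).$$
Set $g_\phi=\chi(\Delta_\phi\wedge1+3\Sigma_\phi)$. By (A.2), on $\Omega_0$,
$$r(\hat\phi)^2\le3P_N\Delta_\psi+\Xi+C/N+(P-P_N)g_{\hat\phi}. \tag{A.4}$$

*Step 3: localization.* We have $P(\Delta_\phi\wedge1)^2\le r(\phi)^2$. By the Poincaré inequality and (A.1),
$$P\Sigma_\phi^2=2\int\operatorname{Var}_{\eta_{\mathcal U}}\big((\phi-\psi)(y,\cdot)\big)\,d\nu_{\mathcal Y}\le8\beta C_{\rm PI}\big(r(\phi)^2+r(\psi)^2\big).$$
Let $r_0^2=\rho_N+r(\psi)^2$, take $r\ge r_0$, and put $\mathcal F_r=\{\phi\in\mathcal F:r(\phi)\le r\}$. On this set,
$$|g_\phi|\le2B,\qquad\|g_\phi\|_{L^2(P)}\le Cs,\qquad\text{where } s=\sqrt{1+C_{\rm PI}}\;r .$$
Let $\omega(r)$ be the $L^4$ norm, over the sample, of $\sup_{\mathcal F_r}|(P-P_N)g_\phi|$. We claim that
$$\omega(r)\le C\sqrt{\rho_N}\;r. \tag{A.5}$$

For $M$ functions with $L^2(P)$ norms at most $s'$ and uniform norms at most $B'$, Bernstein's inequality and a union bound give
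$$\big\|\max|(P-P_N)g|\big\|_{L^4}\le C\Big(s'\sqrt{\tfrac{\log 2M}{N}}+B'\tfrac{\log 2M}N\Big).$$
For $1/N\le\delta\le1$, the set $\mathcal F_r$ contains a $\delta$-net whose size $M$ satisfies $\log(2M)/N\le Cx\delta^{-\gamma}$. If $\gamma=0$, a single net at scale $x$ gives $\omega(r)\le C(s\sqrt x+Bx)$, which implies (A.5).

If $\gamma>0$, chain through nets at dyadic scales $\delta$, from $1$ down to $\delta_*\asymp x^{1/(1\vee\gamma)}$. By (A.3), the links at scale $\delta$ have $L^2$ norm at most $C(\delta\wedge s)$ and uniform norm at most $CB\delta$. The remainder is at most $\delta_*(PF+P_NF)$. Therefore
$$\omega(r)\le C\Big(\delta_*+\sqrt x\sum_\delta(\delta\wedge s)\,\delta^{-\gamma/2}+Bx\sum_\delta\delta^{1-\gamma}\Big).$$
The first and last terms are at most $CB(\log N)x^{1/(1\vee\gamma)}$, and the factor $\log N$ is not needed when $\gamma<1$. For $\gamma\ge2$, the middle term is at most $C(\log N)x^{1/\gamma}$. For $\gamma<2$, it is at most
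$$Cs^{1-\gamma/2}\sqrt x\le Cs\,x^{1/(2+\gamma)}\le C\sqrt{\rho_N}\,r,$$
because $s\ge x^{1/(2+\gamma)}$. Since $\rho_N\le\sqrt{\rho_N}\,r$, the claim follows when the exponent $c$ in $\rho_N$ is large enough. For bounded data and $\gamma<1$, $c=0$ suffices.

*Step 4: peeling.* Let
$$\Gamma=\sup_{\phi\in\mathcal F}\frac{|(P-P_N)g_\phi|}{(r_0\vee r(\phi))^{3/2}} .$$
Summing (A.5) over the radii $2^jr_0$ gives $\|\Gamma\|_{L^4}\le C\sqrt{\rho_N/r_0}$, so $\mathbb E\Gamma^4\le C\rho_N$. By Young's inequality,
$$(P-P_N)g_{\hat\phi}\le\tfrac12\big(r_0^2+r(\hat\phi)^2\big)+C\Gamma^4 .$$
Inserting this in (A.4) and taking expectations yields $\mathbb E\,r(\hat\phi)^2\le7r(\psi)^2+C\rho_N$. Apply (A.1) to both sides and take the infimum over $\psi$. ∎

### A.2. Proof of Theorem 2.4

Let $\eta_{\mathcal U}$ be uniform on $[0,1]$ and let $\nu_{\mathcal Y}$ be uniform on $\{1,\dots,M\}$. Put $\delta=M^{-1/\gamma}$, and let $k\ge1$ be an integer with $\delta k^2\le1$. The class consists of
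$$\phi_\theta(y,u)=\frac{u^2}2+\theta_y\,\delta\,\frac{1-\cos(2\pi ku)}{8\pi^2},\qquad\theta\in[0,1]^M .$$
The second derivatives lie in $[1/2,3/2]$. At scale $\epsilon$, the uniform covering number is $1$ if $\epsilon\ge\delta$. Otherwise it is at most $(1+1/\epsilon)^M$, and $M\le\epsilon^{-\gamma}$. Thus Assumption 2.1 holds with $\Lambda=C_{\mathcal F}=1$ and $q=0$.

For $\theta\in\{0,1\}^M$, set $\nu_\theta(\cdot\mid y)=\partial_u\phi_\theta(y,\cdot)\#\eta_{\mathcal U}$. This law is supported on $[0,1]$, and its density differs from $1$ by at most $\delta k^2$. Assumption 2.2 holds and the bias is zero.

Changing one coordinate of $\theta$ changes the law of the sample by at most $N\delta^2k^4/M$ in squared Hellinger distance. It changes the map, on one fiber only, by $c\delta^2k^2/M$ in squared $L^2_\eta$ norm.

Assouad's lemma [16, Thm. 2.12] states that if neighboring laws satisfy $H^2\le1$, then every estimator of $\theta$ has worst-case expected Hamming error at least $cM$. Choosing the nearest candidate on each fiber turns $\hat T$ into an estimator of $\theta$. Hence the risk is at least $c\delta^2k^2$ whenever $N\delta^2k^4\le M$.

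The choice $k=1$, $M=\lceil N^{\gamma/(2+\gamma)}\rceil$ gives $c_\gamma N^{-2/(2+\gamma)}$. The choice $M=N$, $k=\lfloor\delta^{-1/2}\rfloor$ gives $cN^{-1/\gamma}$. ∎

## B. Proofs for Section 3

The Cauchy–Schwarz and triangle inequalities give
$$|\mu(g)-\mu'(g)|\le H(\mu,\mu')\big(\|g\|_{L^2(\mu)}+\|g\|_{L^2(\mu')}\big), \tag{B.1}$$
$$\|g\|_{L^2(\mu')}\le\|g\|_{L^2(\mu)}+H(\mu,\mu')\sup|g|. \tag{B.2}$$

For $D=W_1$, let $\mathcal C$ be a countable dense family of $1$-Lipschitz functions vanishing at the origin. A *random test function* is a measurable selection from $\mathcal C$.

We work on the canonical space and put $\mathcal H_s=\sigma(\omega_r,Y_r:r\le s)$. The conditional law of $U_t$ given $\mathcal H_t$ is $\pi^t$. Therefore
$$\mathcal E:=\mathbb E D(\hat\pi^t,\pi^t)=\sup_f\mathbb E\big[f(U_t)-\hat\pi^t(f)\big], \tag{B.3}$$
where $f$ ranges over $\mathcal H_t$-measurable random test functions.

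### B.1. Proof of Theorem 3.2

Put $\theta=1/2$ if $D$ is bounded and $\theta=1/3$ if $D=W_1$. Fix any $\varepsilon>\varepsilon_t$. Let $c_s=\zeta_{s+1,t}^\theta$ for $1\le s<t$, and $c_t=1$. Set
$$S=\sum_{s=1}^t c_s,\qquad w_s=\frac{c_s}S+\frac1t,\qquad\text{so that}\quad\sum_{s=1}^t w_s=2 .$$

*Step 1: stopping.* Let $\tau$ be the first $s\le t$ such that
$$\sum_{r\le s}w_r\,\mathsf e(\hat\pi^{r-1})^2>(2t)^{-2},$$
with $\tau=\infty$ if there is none. Then $\{\tau>s\}\in\mathcal H_{s-1}$. By Markov's inequality, $\mathbb P(\tau\le t)\le8t^2\varepsilon^2$.

Define an auxiliary sequence that switches to exact updates at time $\tau$. Put $\check\pi^0=\pi^0$, and for $s\ge1$ let
$$\tilde\pi^s=\mathcal T_{Y_s}[\check\pi^{s-1}],\qquad\check\pi^s=\begin{cases}\hat\pi^s,&s<\tau,\\ \tilde\pi^s,&s\ge\tau.\end{cases}$$

*Step 2: interpolating laws.* For $1\le s\le t$, define a law $Q_s$ on $\mathcal G_s=\mathcal H_t\vee\sigma(U_s,\dots,U_t)$ as follows. For $r<s$, given $\mathcal H_{r-1}$, draw $\omega_r$ and, independently, $Y_r\sim\nu_{\mathcal Y}[\check\pi^{r-1}]$. Then draw $U_s\sim\mathcal A\check\pi^{s-1}$, and generate all remaining variables from the true model. In particular $Q_1=\mathbb P$.

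The laws $Q_s,\dots,Q_t$ agree on $\mathcal H_s$. Given $\mathcal H_s$, the state $U_{s+1}$ has law $\mathcal A\tilde\pi^s$ under $Q_s$ and law $\mathcal A\check\pi^s$ under $Q_{s+1}$. The later variables are generated by the same kernel in both cases. Define
$$\epsilon_s^2=Q_t\big[\mathsf e(\hat\pi^{s-1})^2\mathbf 1\{\tau>s\}\big].$$
By the definition of $\mathsf e$,
$$H(Q_s,Q_{s+1})\le\epsilon_s\quad\text{on }\mathcal G_{s+1}. \tag{B.4}$$

Put $\bar\epsilon^2=\sum_sw_s\epsilon_s^2$. The Cauchy–Schwarz inequality gives $\sum_s\epsilon_s\le t\bar\epsilon$ and $\sum_sc_s\epsilon_s\le S\bar\epsilon$. By the triangle inequality,
$$H(\mathbb P,Q_s)\le t\bar\epsilon\quad\text{on }\mathcal G_s. \tag{B.5}$$
Apply (B.2) to the function $\big(\sum_sw_s\mathsf e(\hat\pi^{s-1})^2\mathbf 1\{\tau>s\}\big)^{1/2}$, which is at most $1/(2t)$. This gives $\bar\epsilon\le\sqrt2\,\varepsilon+\bar\epsilon/2$, so $\bar\epsilon\le3\varepsilon$.

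*Step 3: the influence of one state.* Fix $f$ as in (B.3). If $D$ is bounded, set $R=1$ and $M=0$. If $D=W_1$, set $R=(t\varepsilon)^{-1/2}$. Let $f_R$ be $f$ clipped to $[-R,R]$, and put
$$X=\mathbf 1\{\tau>t\}\big(f_R(U_t)-\hat\pi^t(f_R)\big).$$
In both cases $|X|\le2R$ and $|(\mu-\mu')(f_R)|\le D(\mu,\mu')$. For $W_1$ we have $|f-f_R|\le|u|^4/R^3$. Hence
$$\mathbb E\big[f(U_t)-\hat\pi^t(f)\big]\le\mathbb EX+16Rt^2\varepsilon^2+MR^{-3}. \tag{B.6}$$

Let $g_s$ be the expectation of $X$ when the history $\mathcal H_{s-1}$ is frozen and the true model is run from $U_s$. This single function of the history and $U_s$ is a version of the conditional expectation of $X$ under each of $Q_1,\dots,Q_s$.

Conditioning first on $(\mathcal H_t,U_s)$, we find
$$\mathbb E|g_s|\le\mathbb E\,D\big(\mathbb P(U_t\in\cdot\mid\mathscr Y_t,U_s),\hat\pi^t\big)\le\zeta_{s,t}+\mathcal E. \tag{B.7}$$
The same argument proves (B.7) when $X$ is neither clipped nor stopped.

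For bounded $D$, use $\|g_s\|_2^2\le2\|g_s\|_1$. For $W_1$, use $\|g_s\|_2\le\|g_s\|_1^{1/3}\|g_s\|_4^{2/3}$ and $\|g_s\|_4\le\|X\|_4\le2M^{1/4}$. In both cases,
$$\|g_s\|_{L^2(\mathbb P)}\le C\big(\zeta_{s,t}^\theta+\mathcal E^\theta\big). \tag{B.8}$$

*Step 4: telescoping.* Under $Q_t$, the law of $U_t$ given $\mathcal H_t$ is $\tilde\pi^t$, so $Q_t(X)\le\epsilon_t$. Using (B.1), (B.2), (B.4), (B.5) and then (B.8),
$$\begin{aligned}\mathbb EX&=Q_t(X)+\sum_{s=2}^t\big(Q_{s-1}(g_s)-Q_s(g_s)\big)\\&\le\epsilon_t+2\sum_{s=2}^t\epsilon_{s-1}\big(\|g_s\|_{L^2(\mathbb P)}+2Rt\bar\epsilon\big)\\&\le C\big(S\varepsilon+t\varepsilon\,\mathcal E^\theta+Rt^2\varepsilon^2\big).\end{aligned}$$
Combine this with (B.6) and take the supremum over $f$. By Young's inequality,
$$Ct\varepsilon\,\mathcal E^\theta\le\tfrac12\mathcal E+C'(t\varepsilon)^{1/(1-\theta)} .$$
By the choice of $R$, the terms $Rt^2\varepsilon^2$ and $MR^{-3}$ are also at most $C(t\varepsilon)^{1/(1-\theta)}$. Since $\mathcal E$ is finite, we conclude that $\mathcal E\le C\big(S\varepsilon+(t\varepsilon)^{1/(1-\theta)}\big)$. Let $\varepsilon\downarrow\varepsilon_t$. ∎

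### B.2. Proof of Lemma 3.4

We first record a standard consequence of a drift condition.

**Lemma B.1.** *Let $Z_j\ge1$ be adapted to a filtration $(\mathcal B_j)$, with $\mathbb E[Z_{j+1}\mid\mathcal B_j]\le\rho Z_j+b$ and $\rho<1$. There are $R,c>0$, depending only on $\rho$ and $b$, such that*
$$\mathbb P\big(\#\{0\le j<k:Z_j>R\}\ge k/16\big)\le\mathbb EZ_0\,\exp(-ck).$$

*Proof.* Put $\rho'=(1+\rho)/2$, and choose $m$ with $1+b/m\le\rho'^{-1/32}$. The function $r(z)=(\rho z+b+m)/(z+m)$ is at most $1+b/m$, and it is at most $\rho'$ for $z>R$ if $R$ is large. The process $(Z_k+m)/\prod_{j<k}r(Z_j)$ is a nonnegative supermartingale. On the stated event it is at least $(1+m)\rho'^{-k/32}$. Apply Markov's inequality. ∎

*Proof of Lemma 3.4.* The drift condition gives $\sup_s\mathbb EV(U_s)\le C\pi^0(V)$, which settles the case $s=t$. Suppose $k=t-s\ge1$. Take $R$ from Lemma B.1, put $\mathsf K=\{V\le R\}$, and let $\underline a\le a\le\bar a$ on $\mathsf K^2$.

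Add marks $I_r\in\{0,1\}$. Given $(U,Y)$, they are independent, and $I_r=1$ with probability
$$\frac{\underline a\,\mathbf 1_{\mathsf K}(U_{r-1})\mathbf 1_{\mathsf K}(U_r)}{a(U_r\mid U_{r-1})}.$$
Let $(U',I')$ be a conditionally independent copy of $(U,I)$ given $\mathscr Y_t$. Let $J$ be the first $r\in(s,t]$ with $I_r=I_r'=1$, and $J=\infty$ if there is none.

On $\{I_r=1\}$, the factor $a(U_r\mid U_{r-1})$ in the joint law is replaced by the product $\underline a\,\mathbf 1_{\mathsf K}(U_{r-1})\mathbf 1_{\mathsf K}(U_r)$. The variables before time $r$ are then independent of those from time $r$ on. For the hidden variables, this independence persists after conditioning on $\mathscr Y_t$.

Consequently, given $\mathscr Y_t$ and $I_r=I'_r=1$, the states $U_t$ and $U_t'$ have the same law and are independent of both pasts. On that event, $U_s$ and $\{J=r\}$ are determined by the two pasts. Thus, for any random test function $f$ that depends on $(\mathscr Y_t,U_s)$,
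$$\mathbb E\big[(f(U_t)-f(U_t'))\mathbf 1\{J=r\}\big]=0 .$$
The law of $U_t'$ given $(\mathscr Y_t,U_s)$ is $\pi^t$. It follows that
$$\zeta_{s,t}=\sup_f\mathbb E[f(U_t)-f(U_t')]\le\mathbb E\big[(2+|U_t|+|U_t'|)\mathbf 1\{J=\infty\}\big]. \tag{B.9}$$

Each of $U$ and $U'$ has the law of the signal. By Lemma B.1, outside an event of probability $C\pi^0(V)\exp(-ck)$, each lies outside $\mathsf K$ at fewer than $(k+1)/16$ of the times $s,\dots,t$. In that case, at least $k/2$ indices $r\in(s,t]$ have $U_{r-1},U_r,U'_{r-1},U_r'\in\mathsf K$.

Given both paths and the observations, these indices are doubly marked independently, each with probability at least $(\underline a/\bar a)^2$. Hence $\mathbb P(J=\infty)\le C\pi^0(V)\exp(-ck)$. Apply the Cauchy–Schwarz inequality in (B.9). ∎

### B.3. Proof of Theorem 3.6

*Part 1.* Let $\mathcal B_s=\mathcal H_s\vee\sigma(U_0,\dots,U_s)$ and
$$Z_s=\hat\pi^s(V)+mV(U_s),\qquad m=1\vee\frac{2b}{1-\rho}.$$
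Assumptions 3.3 and 3.5 give
$$\mathbb E[Z_{s+1}\mid\mathcal B_s]\le\tfrac{1+\rho}2Z_s+mb .$$
Thus $\sup_s\mathbb EZ_s\le C\pi^0(V)$. This bounds the fourth moments in Theorem 3.2 and shows that $\varepsilon_t^2\le C\pi^0(V)\varepsilon^2$. It also bounds the error by a constant, so we may assume $0<\varepsilon\le1$.

Put $k=\lceil\varepsilon^{-1/3}\rceil$. Theorem 3.2 and Lemma 3.4 yield
$$\mathbb E D(\hat\pi^t,\pi^t)\le C\varepsilon\qquad\text{for }t\le2k+1. \tag{B.10}$$
This remains true if the signal and the algorithm both start from any $\pi\in\mathcal M$. The constant depends on $\pi$ only through an upper bound for $\pi(V)$.

Now let $t>2k+1$. Take $R$ from Lemma B.1 applied to $Z$, and increase it so that $\mathsf K=\{V\le2R\}$ has positive volume. Let $\underline a\le a\le\bar a$ on $\mathsf K^2$. On $\{Z_{s-1}\le R\}$ we have $U_{s-1}\in\mathsf K$ and $\hat\pi^{s-1}(\mathsf K)\ge1/2$. On this event, therefore,
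$$a(u\mid U_{s-1})\le\frac{2\bar a}{\underline a}\,\mathcal A\hat\pi^{s-1}(u)\quad(u\in\mathsf K),\qquad \mathbb P(U_s\in\mathsf K\mid\mathcal B_{s-1})\ge p:=\underline a\,|\mathsf K|. \tag{B.11}$$

Let $J$ be the first $s\ge t-2k$ with $Z_{s-1}\le R$ and $U_s\in\mathsf K$. By Lemma B.1, except with probability $C\exp(-ck)$, at least $k/2$ times $s\in[t-2k,t-k]$ satisfy $Z_{s-1}\le R$. At each of them, $U_s\in\mathsf K$ with conditional probability at least $p$. Hence
$$\mathbb P(J>t-k)\le C\exp(-ck). \tag{B.12}$$

Fix $f$ as in (B.3), let $X=f(U_t)-\hat\pi^t(f)$, and define $g_s$ from $X$ as in SM B.1. Fix $s\in[t-2k,t-k]$, and freeze a history with $\hat\pi^{s-1}(V)\le R$. Consider the experiment in which the signal and the algorithm both start from $\hat\pi^{s-1}$. Its horizon $t-s+1$ lies between $k+1$ and $2k+1$.

Apply (B.7) at the first step of this experiment, together with Lemma 3.4 and (B.10). This gives
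$$\int|g_s(u)|\,\mathcal A\hat\pi^{s-1}(du)\le C\exp(-ck)+C\varepsilon\le C\varepsilon .$$

The event $A_s=\{J\ge s,\ Z_{s-1}\le R\}$ belongs to $\mathcal B_{s-1}$, and $\{J=s\}=A_s\cap\{U_s\in\mathsf K\}$. The Markov property and both parts of (B.11) give
$$\mathbb E[X\mathbf 1\{J=s\}]=\mathbb E\Big[\mathbf 1_{A_s}\int_{\mathsf K}g_s(u)\,a(u\mid U_{s-1})\,du\Big]\le C\varepsilon\,\mathbb P(A_s)\le\frac{C\varepsilon}p\,\mathbb P(J=s).$$
The sum over $s\in[t-2k,t-k]$ is at most $C\varepsilon$. Since $\mathbb EX^2\le C$, (B.12) shows that the event $\{J>t-k\}$ contributes at most $C\exp(-ck)\le C\varepsilon$. Take the supremum over $f$.

*Part 2.* Suppose the copy reported at time $t$ started at time $s$. Its initial law is that of $U_s$, and $\mathbb EV(U_s)\le C$. Let $\bar\pi=\mathbb P(U_t\in\cdot\mid Y_{s+1},\dots,Y_t)$. Theorem 3.2 and Lemma 3.4, applied to the model started at time $s$, give
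$$\mathbb E D(\hat\pi^t,\bar\pi)\le C(\varepsilon+\ell^2\varepsilon^2).$$
If $s=0$, then $\bar\pi=\pi^t$. Otherwise $t-s\ge\ell$. By Lemma 3.4 for the shifted and the original model, both $\bar\pi$ and $\pi^t$ are within mean distance $C\exp(-c\ell)$ of
$$\mathbb P(U_t\in\cdot\mid U_s,Y_{s+1},\dots,Y_t)=\mathbb P(U_t\in\cdot\mid U_s,\mathscr Y_t).$$
The triangle inequality completes the proof. ∎

### B.4. Proof of Theorem 3.7

*The model.* Let $\mathcal U=\mathbb R$ and $\mathcal Y=(-1,4)$, and let $\upsilon_j$ be uniform on $[j,j+1]$. Put
$$w(u)=\sin^2\Big(\pi\min\big\{\tfrac12,\operatorname{dist}(u,[0,1]\cup[3,4])\big\}\Big),$$
and define
$$a(\cdot\mid u)=(1-w(u))\,\upsilon_0+w(u)\,\upsilon_3,\qquad Y_t=3\cdot\mathbf 1\{U_t\ge2\},\qquad\pi^0=\upsilon_0 .$$
Assumption 3.1 holds because $\sqrt w$ and $\sqrt{1-w}$ are Lipschitz. The signal is uniformly ergodic, since $\mathcal A^2\pi=\upsilon_0$ for every $\pi$.

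A version of the exact update is $\mathcal T_y[\pi]=\upsilon_y$. As in [1], the version specifies the update at observations of zero forecast probability. It does not depend on $\pi$, so the filter is uniformly geometrically stable. The coupling hypothesis of [1] holds because
$$W_1(\nu_{\mathcal Y}[\pi],\nu_{\mathcal Y}[\pi'])=3|\pi(w)-\pi'(w)|\le3\operatorname{Lip}(w)\,W_1(\pi,\pi').$$

*The class.* Choose a smooth $\psi$ with $\psi=0$ on $(-\infty,1]$, $\psi=1$ on $[3,\infty)$ and $0\le\psi'\le1$. For $\theta\in\{0,3/2\}$, define $\phi_\theta$ by $\phi_\theta(y,0)=0$ and
$$\partial_u\phi_\theta(y,u)=u+\theta+\frac{3-y}2\,\psi(u).$$
Then $\partial_u^2\phi_\theta\in[1/2,3]$ and $|\partial_y\partial_u\phi_\theta|\le1/2$. The class is finite, the potentials grow quadratically, and the data are bounded. Thus the slow-rate assumptions of [1] hold, and the fitted maps are Lipschitz in $y$.

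*Training.* Suppose the forecast is $\upsilon_j$ with $j\in\{0,3\}$. We show below that no other forecast occurs. The exact map is $u\mapsto u+y-j$, which is Lipschitz in $y$. All training observations equal $j$, and $\phi_0(j,u)=u^2/2$ for $u\le j+1$. Hence the bias is zero.

For $u\le j+1$ we have $\phi_\theta^*(j,u)=(u-\theta)^2/2$. Writing $\bar u,\bar v$ for the sample means,
$$\hat{\mathcal S}(\phi_\theta)-\hat{\mathcal S}(\phi_0)=\theta(\bar v-\bar u)+\theta^2/2 .$$
The minimizer is almost surely unique, and it is $\phi_{3/2}$ exactly when $\bar u-\bar v>3/4$. This event has probability $p_N>0$, and Hoeffding's inequality gives $p_N\le\exp(-9N/32)$. The mean squared map error is $9p_N/4$.

*Divergence.* Almost surely, $Y_t=0$ and $\pi^t=\upsilon_0$ for all $t$. The algorithm returns $\upsilon_0$ until it first selects $\phi_{3/2}$, when it returns $\upsilon_{3/2}$. Since $w=1$ on $[3/2,5/2]$, its next forecast is $\upsilon_3$.

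At $y=0$, the map $\partial_u\phi_\theta$ sends $\upsilon_3$ to $\upsilon_{9/2+\theta}$, and again $w=1$ on the support. The forecast therefore remains $\upsilon_3$ forever, whichever potential is selected. Hence
$$\mathbb E\,W_1(\hat\pi^t,\pi^t)\ge\tfrac92\big(1-(1-p_N)^{t-1}\big).\qquad∎$$

### B.5. Proof of Corollary 3.9

We have $H(N(z,\sigma^2I),N(z',\sigma^2I))\le|z-z'|/(2\sigma)$, so Assumption 3.1 holds. Assumption 3.3 holds with $V=\langle\cdot\rangle^4$.

Every forecast $\mathcal A\pi$ is a mixture of Gaussians $N_z=N(z,\sigma^2I)$ with $|z|\le r:=\sup|\mathsf m|$. The tail condition of Assumption 2.2 therefore holds uniformly in $\pi$. Since $|\nabla_u\phi(y,u)|\le\Lambda(y)+\beta|u|$, Assumption 3.5 holds with $G=C\Lambda^4$.

For the Poincaré inequality we argue as in [4]. By the Cauchy–Schwarz inequality, for $|z|,|z'|\le r$,
$$|N_{z'}(f)-N_z(f)|^2\le\big(\exp(4r^2/\sigma^2)-1\big)\operatorname{Var}_{N_z}f .$$
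The law of total variance and the Gaussian Poincaré inequality then give $C_{\rm PI}\le\sigma^2\exp(4r^2/\sigma^2)$ for every forecast.

Theorem 2.3 and (3.1) now bound $\mathsf e(\pi)$ uniformly on $\mathcal M$. Apply Theorem 3.6(1). ∎

### B.6. Proof of Theorem 3.10

Assumption 3.3 holds with $V=\langle\cdot\rangle^4$, and $\exp(-c\ell)\le1/N$ if $A$ is large. By Theorem 3.6(2), it suffices to show that every input $\pi$ satisfies
$$\mathsf e(\pi)^2\le C\,\text{bias}(\pi)^2+C'(\log N)^c\delta^2, \tag{B.13}$$
with $C$ depending only on the signal.

An input is either supported in $B_{R+1}$ or equal to some $\mathcal A^s\pi^0$. The latter laws are uniformly sub-Gaussian because $L<1$. In both cases, for large $A$, a variable $v\sim\mathcal A\pi$ satisfies
$$\mathbb E(|v|-R)_+^2\le C/N, \tag{B.14}$$
and each of its moments is bounded by a constant times a power of $\log N$.

Let $p^*(\cdot\mid y)$ be the density of $\mathcal K\mathcal T_y[\pi]$. This is the conditional density of $z_i$ given $y_i$. For conditional densities, put
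$$\mathsf h(p,p')^2=\int H\big(p(\cdot\mid y),p'(\cdot\mid y)\big)^2\,\nu_{\mathcal Y}[\pi](dy),$$
and let $d_\phi=\mathsf h(p_\phi,p^*)$. The two marginals of $\mathcal K\mu$ are $\mu*N(0,\sigma^2I)$ and $\mathcal A\mu$. Therefore $\mathsf e(\pi)^2\le4\,\mathbb E\,d_{\hat\phi}^2$.

*Step 1: the tests.* This is the argument of [3] for a finite family. Condition on the $v_j$ and fix $\phi_0\in\mathcal F_\delta$. Let $r,s,s'$ be the square roots of $p^*,p_{\phi_0},p_\phi$, viewed as unit vectors in $L^2(\nu_{\mathcal Y}[\pi]\otimes dz)$. Put $m=(s+s')/2$ and $\Psi=\Psi_{\phi_0,\phi}$. Then $|\Psi|\le1$, and
$$\int\Psi m^2=0,\qquad\int2\Psi m(r-m)=\tfrac12(d_{\phi_0}^2-d_\phi^2),\qquad\|r-m\|\le\tfrac12(d_{\phi_0}+d_\phi).$$
Writing $r=m+(r-m)$ gives
$$\int\Psi r^2\le\tfrac54d_{\phi_0}^2-\tfrac18d_\phi^2,\qquad\int\Psi^2r^2\le(d_{\phi_0}+d_\phi)^2 .$$

Let $P_N$ be the empirical measure of the pairs $(y_i,z_i)$, and set
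$$\Xi=\max_{\phi\in\mathcal F_\delta}\big(P_N\Psi_{\phi_0,\phi}+d_\phi^2/16\big).$$
By Bernstein's inequality and a union bound, the conditional mean of $\Xi$ is at most $C\big(d_{\phi_0}^2+\log(2|\mathcal F_\delta|)/N\big)$. Antisymmetry of $\Psi$ and the definition of $\hat\phi$ give
$$d_{\hat\phi}^2/16-\Xi\le P_N\Psi_{\hat\phi,\phi_0}\le\max_\phi P_N\Psi_{\phi_0,\phi}\le\Xi .$$
Since $\log(2|\mathcal F_\delta|)/N\le C'x_N\delta^{-\gamma}=C'\delta^2$, we conclude that
$$\mathbb E\,d_{\hat\phi}^2\le C\,\mathbb E\,d_{\phi_0}^2+C'\delta^2. \tag{B.15}$$

Now fix any $\phi_1\in\mathcal F$, and choose $\phi_0\in\mathcal F_\delta$ with $\|\phi_1-\phi_0\|_w\le\delta$. Put $f=\phi_1-\phi_0$ and $\phi_\lambda=\phi_0+\lambda f$ for $\lambda\in[0,1]$. Let $k(z\mid u)$ be the density of $\mathcal K(\Pi u)$, and define
$$\bar p_\lambda(z\mid y)=\mathbb E\,k\big(z\mid\nabla_u\phi_\lambda(y,v)\big),\qquad v\sim\mathcal A\pi .$$
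We bound the three terms in
$$d_{\phi_0}\le\mathsf h(p_{\phi_0},\bar p_0)+\mathsf h(\bar p_0,\bar p_1)+\mathsf h(\bar p_1,p^*).$$

*Step 2: the particle error.* At each point, $p_{\phi_0}$ has mean $\bar p_0$ and variance at most $C\bar p_0/N$, because $k$ is bounded. Hence
$$\mathbb E\big(\sqrt{p_{\phi_0}}-\sqrt{\bar p_0}\big)^2\le\min(C/N,\,2\bar p_0).$$
The density $\bar p_0(\cdot\mid y)$ has mass at most $1/N$ outside a ball of radius $C\sqrt{\log N}$ in $\mathbb R^{2n}$. Integrating gives $\mathbb E\,\mathsf h(p_{\phi_0},\bar p_0)^2\le C(\log N)^n/N$.

*Step 3: the net error.* Write $v=\mathsf m(u_0)+\sigma\xi$, with $u_0\sim\pi$ and $\xi$ standard Gaussian. Gaussian integration by parts in $\xi$ gives
$$\partial_\lambda\bar p_\lambda=\mathbb E\big[\nabla_uk\cdot\nabla_uf(y,v)\big]=\mathbb E\Big[f(y,v)\Big(\sigma^{-1}\xi\cdot\nabla_uk-\operatorname{tr}\big(\nabla_u^2k\,\nabla_u^2\phi_\lambda(y,v)\big)\Big)\Big].$$
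Here $k$ and its derivatives are evaluated at $\nabla_u\phi_\lambda(y,v)$. The identity is valid because the functions involved are locally Lipschitz and, with their first derivatives, grow at most polynomially.

The derivative bounds on $\mathsf m$ and $\Pi$ imply $\int(|\nabla_uk|^2+|\nabla_u^2k|^2)/k\;dz\le C$, uniformly in $u$. Also $\|\nabla_u^2\phi_\lambda\|\le\beta$ almost everywhere. By the Cauchy–Schwarz inequality,
$$\int\frac{(\partial_\lambda\bar p_\lambda)^2}{\bar p_\lambda}\,dz\le C'\,\mathbb E\big[f(y,v)^2(1+|\xi|^2)\big]\le C'\delta^2\Lambda(y)^2(\log N)^c .$$
The left side equals $4\|\partial_\lambda\sqrt{\bar p_\lambda}\|_{L^2(dz)}^2$. Integrating over $\lambda$ and $y$, and using the moment condition on $\Lambda$, gives $\mathsf h(\bar p_0,\bar p_1)^2\le C'(\log N)^c\delta^2$.

*Step 4: the bias.* Under $\eta[\pi]$, the variable $T^\dagger[\pi](y,v)$ has law $\mathcal A\pi$. Also $|\Pi u-u|\le C(|u|-R)_+$. Joint convexity of $H^2$ and (B.14) give
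$$\mathsf h(\bar p_1,p^*)^2\le C\big\|\Pi\nabla_u\phi_1-T^\dagger[\pi]\big\|^2_{L^2_{\eta[\pi]}}\le C\big\|\nabla_u\phi_1-T^\dagger[\pi]\big\|^2_{L^2_{\eta[\pi]}}+C/N .$$

Insert Steps 2–4 in (B.15), use $1/N\le\delta^2$, and take the infimum over $\phi_1$. This proves (B.13). ∎
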